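\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{lemma}{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{letterprop}[letterthm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\actson}{\curvearrowright}
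\newcommand{\Vhat}{\widehat{V}}
\newcommand{\Rhat}{\widehat{R}}

\begin{document}

\begin{center}
{\LARGE\bf Prescribing a locally compact group\vspace{0.5ex}\\ von Neumann algebra and its cocycle twist}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Given properly infinite injective von Neumann algebras $M_0$ and $M_1$ with separable predual, where $M_0$ has no type~I summand, we construct an amenable totally disconnected group $\cG$ with a $2$-cocycle $\om$ such that $L(\cG) \cong M_0$ and $L_\om(\cG) \cong M_1$. We also prove that every twisted group von Neumann algebra of a totally disconnected group is stably isomorphic to a twist of a group factor.
\end{abstract}

\section{Introduction}

If the von Neumann algebra of a discrete group is a factor, then so are all its $2$-cocycle twists. Vaes \cite{Vae24} discovered that this fails for locally compact groups: he constructed a nonamenable totally disconnected group $\cG$ with a $2$-cocycle $\om$ such that $L(\cG)$ is a factor and $L_\om(\cG)$ has a diffuse center. In the other direction, an example of Garcia Guinto, discussed in \cite{GM25}, has a semifinite factor as $L_\om(\cG)$, while $L(\cG)$ is purely infinite and not a factor.

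These examples raise the question which pairs $(L(\cG),L_\om(\cG))$ can occur. For amenable $\cG$, both algebras are injective. Our main result says that they can be prescribed independently, up to isomorphism. Throughout, groups are second countable, von Neumann algebras have separable predual, and \emph{tdlc} stands for \emph{totally disconnected locally compact}.

\begin{letterthm}\label{thm.A}
Let $M_0$ and $M_1$ be properly infinite injective von Neumann algebras. Assume that $M_0$ has no type~I summand. There exist an amenable tdlc group $\cG$ and a continuous $2$-cocycle $\om : \cG \times \cG \to \{\pm 1\}$ such that
$$L(\cG) \cong M_0 \quad\text{and}\quad L_\om(\cG) \cong M_1 \; .$$
Moreover, every properly infinite injective von Neumann algebra is the untwisted group von Neumann algebra of an amenable tdlc group.
\end{letterthm}

Sutherland \cite{Sut78} constructed group factors of every type; see also \cite{Bla77} and the recent \cite{CT25,Miy25,Mor25}. To our knowledge, it was not known that every injective factor of type III$_0$ is a group von Neumann algebra.

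We deduce Theorem \ref{thm.A} from the following result, which has no amenability assumption. A \emph{flow} is a nonsingular action of $\R$ on a standard probability space, not necessarily ergodic.

\begin{letterthm}\label{thm.B}
Let $H$ be a tdlc group with a Borel $2$-cocycle $\mu$, and let $\theta$ be a flow. There exist a tdlc group $\cG = \cG_0 \rtimes H$, with $\cG_0$ amenable, and a $2$-cocycle $\om$ on $\cG$ such that:
\begin{enumerate}
\item $L(\cG)$ is properly infinite, has no type~I summand and has $\theta$ as its flow of weights. In particular, $L(\cG)$ is a factor when $\theta$ is ergodic.
\item $L_\om(\cG) \cong B(\ell^2(\N)) \ovt L_\mu(H)$.
\end{enumerate}
The cocycle $\om$ is the product of $\mu$ and a continuous $\{\pm 1\}$-valued $2$-cocycle.
\end{letterthm}

Our last result concerns the hypotheses in these theorems.

\begin{letterprop}\label{prop.C}
\begin{enumerate}
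\item Let $\cG$ be a locally compact group. If $L(\cG)$ is properly infinite, then so is every $L_\om(\cG)$. This applies whenever $\cG$ is nondiscrete and $L(\cG)$ is a factor.
\item There exists a solvable tdlc group $\cG$ with a continuous $2$-cocycle $\om$ such that $L(\cG)$ is a type~I factor, while $L_\om(\cG)$ is of type III and has a diffuse center.
\end{enumerate}
\end{letterprop}

Together with (i), the theorems give two exact descriptions. First, fix an injective factor $M_0$ of type II$_\infty$ or III. The algebras $L_\om(\cG)$ with $\cG$ amenable and $L(\cG) \cong M_0$ are precisely the properly infinite injective von Neumann algebras. Second, the algebras $L_\om(\cG)$ with $\cG$ nondiscrete tdlc and $L(\cG)$ a factor are precisely the properly infinite twisted group von Neumann algebras of tdlc groups. So for these groups, proper infiniteness is the only restriction that factoriality of $L(\cG)$ imposes on $L_\om(\cG)$.

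We do not know whether the assumption that $M_0$ has no type~I summand can be removed from Theorem \ref{thm.A}. Point (ii) shows that the phenomenon of \cite{Vae24} persists when $L(\cG)$ is a type~I factor, but we have no classification in that case.

\section{Proof of Theorem \ref{thm.B}}

The proof consists of five lemmas. Starting from an action $Q \actson V$ on an abelian group, Lemma \ref{lem.switch} produces an extension $\cG$ of $Q$ whose twisted algebra only remembers that of $Q$, and whose flow of weights only depends on the action and the modular function of $Q$. It iterates the idea of \cite{Vae24} to turn an abelian normal subgroup into a type~I factor by a Heisenberg cocycle. Lemmas \ref{lem.base} and \ref{lem.encode} then encode an arbitrary flow in such an action.

We write $\B = B(\ell^2(\N))$. A \emph{sign cocycle} is a continuous $\{\pm 1\}$-valued $2$-cocycle. Cocycles are normalized, and their pullbacks are denoted by the same letter. The modular group of the Plancherel weight on $L(G)$ multiplies $\lambda(g)$ by $\Delta_G(g)^{it}$. For unimodular $W$, the modular function of $W \rtimes T$ is $(w,g) \mapsto \md_W(g)^{-1} \Delta_T(g)$, where $\md_W(g)$ is the factor by which $g$ scales the Haar measure of $W$.

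Let $G \actson Y$ be a nonsingular action and $c : G \times Y \to \R$ a $1$-cocycle. Let $G$ act on $Y \times \R$ by $g(y,r) = (gy, r + c(g,y))$. The \emph{Mackey range} of $c$ is the action of $\R$ on $L^\infty(Y \times \R)^G$ by translation in the second variable. It only depends on the cohomology class of $c$.

For a prime power $q$, we write $k_q = \F_q((t))$, with valuation $v$, valuation ring $\cO_q$ and maximal ideal $\fp_q$. If $\sum_i q_i^{-1} < \infty$, the Borel--Cantelli lemma shows that the unit group $\prod'_i (k_{q_i}^\times,\cO_{q_i}^\times)$ is conull in the restricted product ring $\prod'_i (k_{q_i},\cO_{q_i})$.

The first lemma is well known. Affine actions with a free conull orbit are the essentially bijective $1$-cocycles of \cite{BGNT24}.

\begin{lemma}\label{lem.affine}
Let a locally compact group $T$ act continuously by automorphisms on a locally compact abelian group $R$. Let $b : T \to R$ be continuous with $b(gh) = b(g) + g b(h)$. Then
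$$\om_b((\xi,g),(\eta,h)) = \overline{(g\eta)(b(g))}$$
is a continuous $2$-cocycle on $\Rhat \rtimes T$, and a sign cocycle if $2b = 0$. We have $L_{\om_b}(\Rhat \rtimes T) \cong L^\infty(R) \rtimes T$, for the affine action $g * x = gx + b(g)$. If this action has a free conull orbit, then $L_{\om_b}(\Rhat \rtimes T) \cong B(L^2(T))$.
\end{lemma}
\begin{proof}
The cocycle identity is a direct computation. The regular $\om_b$-representation $\lambda$ is multiplicative on $\Rhat$ and on $T$. It satisfies $\lambda(\xi,g) = \lambda(\xi)\lambda(g)$ and
$$\lambda(g) \lambda(\eta) \lambda(g)^* = \overline{(g\eta)(b(g))} \, \lambda(g\eta) \; .$$
Under the Fourier transform $L(\Rhat) \cong L^\infty(R)$, the right hand side is the function $x \mapsto \eta(g^{-1} * x)$. The usual crossed product decomposition for a semidirect product thus gives the first isomorphism. A free conull orbit identifies $R$ with $T$ as a nonsingular $T$-space, and $L^\infty(T) \rtimes T \cong B(L^2(T))$.
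\end{proof}

The proof of (i) in the next lemma is a version of the infinite conjugacy class argument for tdlc groups; compare \cite{Suz17,Mor25}.

\begin{lemma}\label{lem.tower}
Let $P$ be a tdlc group. There exist an amenable unimodular tdlc group $N$, a continuous action of $P$ on $N$ by Haar measure preserving automorphisms, and a sign cocycle $\Om$ on $N \rtimes P$, with the following properties.
\begin{enumerate}
\item $L(N)' \cap L(N \rtimes P) = \C 1$, and $L(N)$ is a II$_\infty$ factor.
\item If $P' \to P$ is a continuous homomorphism of tdlc groups and $\mu$ is a Borel $2$-cocycle on $P'$, then $L_{\Om\mu}(N \rtimes P') \cong \B \ovt L_\mu(P')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $P_0 = P$. Given $P_n$, let $I_n$ be the disjoint union of the $P_n$-sets $P_n/U \times \N$, where $U$ runs through the countably many compact open subgroups of $P_n$. Define
$$A_{n+1} = \F_2^{(I_n)} \; , \quad C_{n+1} = \F_2^{I_n} \; , \quad P_{n+1} = (A_{n+1} \times C_{n+1}) \rtimes P_n \; .$$
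The discrete group $A_n$ and the compact group $C_n$ are dual to each other. Let $\pi_n$ be the canonical map from $\varprojlim P_m$ onto $P_n$. An element $g$ of this projective limit has coordinates $\pi_0(g) \in P$, $a_n(g) \in A_n$ and $c_n(g) \in C_n$, determined by $\pi_n(g) = a_n(g) c_n(g) \pi_{n-1}(g)$. We have
\begin{equation}\label{eq.product}
a_n(gh) = a_n(g) + \pi_{n-1}(g) \cdot a_n(h) \; ,
\end{equation}
and similarly for $c_n$. We view $P_n$ as the subgroup on which all coordinates of index larger than $n$ vanish.

Let $G_n$ be the closed subgroup defined by $a_m(g) = 0$ for all $m > n$. Then $G_n = K_n \rtimes P_n$, where $K_n = G_n \cap \ker \pi_n$ is compact. Since $G_n$ is open in $G_{n+1}$, the union $G = \bigcup_n G_n$ is a tdlc group in which every $G_n$ is open. Put $N = G \cap \ker \pi_0$, so that $G = N \rtimes P$. The groups $N \cap G_n$ are compact-by-solvable, so $N$ is amenable. Automorphisms of discrete groups and of compact groups preserve the Haar measure. Hence $\Delta_G = \Delta_P \circ \pi_0$, which means that $N$ is unimodular and that $P$ preserves its Haar measure. Define
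$$\Om(g,h) = \prod_{m \geq 1} (-1)^{\langle c_m(g) , \, \pi_{m-1}(g) \cdot a_m(h) \rangle} \; .$$
Each factor is a $2$-cocycle of the form given in Lemma \ref{lem.affine}. On $G \times G_n$, only the first $n$ factors contribute. So $\Om$ is a sign cocycle.

(i) Take $x \in L(N)' \cap L(G)$ and a compact open subgroup $U$ of some $P_n$. Put $K = K_n \rtimes U$ and $\xi = x 1_K \in L^2(G)$. As $x$ commutes with right translations, $\xi$ is constant on the cosets $gK$. For $j \in \N$, let $s_j \in A_{n+1}$ be the indicator function of the point $(U,j) \in I_n$. It commutes with $C_{n+1} \rtimes U$ and normalizes $K_{n+1}$, so it normalizes $K$. The unitary on $L^2(G)$ given by conjugation with $s_j$ thus fixes $1_K$. It also commutes with $x$, so $\xi(s_j g s_j) = \xi(g)$. By \eqref{eq.product}, the map $a_{n+1}$ is constant on left cosets of $K$ and
$$a_{n+1}(s_j g s_j) = a_{n+1}(g) + s_j + \pi_n(g) \cdot s_j \; .$$
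If $\pi_n(g) \notin U$, the cosets $s_j g s_j K$ are therefore distinct, and $\xi(g) = 0$ by square integrability.

For every $m \geq n$, we also have $K = K_m \rtimes \pi_m(K)$, with $\pi_m(K)$ compact and open in $P_m$. So $\xi(g) \neq 0$ implies that $\pi_m(g) \in \pi_m(K)$ for all $m \geq n$. Taking $m$ so large that $g \in G_m$, we get $g \in K$. Thus $x 1_K \in \C 1_K$, and $x$ is scalar on the closed span $L^2(K \backslash G)$ of the right translates of $1_K$. These subgroups $K$ form a neighborhood basis of the identity, so $x \in \C 1$.

In particular, $L(N)$ is a factor. The Plancherel weight is a trace, and its value on the averaging projection of a compact open subgroup is the inverse of the measure of that subgroup. Since $N$ is nondiscrete, it has compact open subgroups of arbitrarily small measure. The subgroups $K_1 \rtimes (F \times C_1)$, with $F < A_1$ finite, have arbitrarily large measure. So $L(N)$ is of type II$_\infty$.

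(ii) Let $\lambda$ be the regular $\Om\mu$-representation of $G' = N \rtimes P'$, generating $M$. Let $G'_n$ be the preimage of $G_n$ in $G'$. The cocycle $\Om\mu$ is trivial on $K_n \times G'_n$ and on $G'_n \times K_n$. Hence $p_n = \int_{K_n} \lambda(k) \, dk$ is a projection commuting with $\lambda(G'_n)$. The $p_n$ increase to $1$. We have
$$p_{n-1} = p_n \int_{C_n} \lambda(c) \, dc \quad\text{and}\quad \lambda(c)\lambda(a) = (-1)^{\langle c,a \rangle} \lambda(a)\lambda(c) \quad\text{for $a \in A_n$, $c \in C_n$.}$$
So the projections $\lambda(a) p_{n-1} \lambda(a)^*$, $a \in A_n$, are orthogonal with sum $p_n$. It follows that $p_0$ has central support $1$.

Every $g \in G' \setminus G'_0$ can be written as $g = k a h$ for some $n \geq 1$, with $k \in K_{n-1}$, $0 \neq a \in A_n$ and $h \in G'_{n-1}$. Then $p_{n-1} \lambda(g) p_{n-1} = 0$, and a fortiori $p_0 \lambda(g) p_0 = 0$. This has two consequences. First,
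$$p_0 M p_0 = p_0 L_\mu(K_0 \rtimes P') \cong L_\mu(P') \; .$$
Second, the infinitely many projections $\lambda(g) p_0 \lambda(g)^*$, $g \in G'/G'_0$, are orthogonal. Their sum is central and thus equal to $1$. So $M \cong \B \ovt p_0 M p_0$.
\end{proof}

\begin{lemma}\label{lem.switch}
Let a tdlc group $Q$ act continuously by automorphisms on a tdlc abelian group $V$ with $2V = 0$. There exist a tdlc group $\cG = \cG_1 \rtimes Q$, with $\cG_1$ amenable, and a sign cocycle $\om$ on $\cG$ such that:
\begin{enumerate}
\item $L(\cG)$ is properly infinite and has no type~I summand. Its flow of weights is the Mackey range of the cocycle $\log \Delta_Q$ for $Q \actson V$.
\item $L_{\om\mu}(\cG) \cong \B \ovt L_\mu(Q)$ for every Borel $2$-cocycle $\mu$ on $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $P = V \rtimes Q$ and $P' = (\Vhat \times V) \rtimes Q = \Vhat \rtimes P$. Take $N$ and $\Om$ from Lemma \ref{lem.tower} applied to $P$, and define
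$$G = N \rtimes P' = \Vhat \rtimes (N \rtimes P) \; .$$
Lemma \ref{lem.affine}, applied to $b : P \to V : b(w,g) = w$, gives a sign cocycle $\om_b$ on $P'$. The corresponding affine action of $V$ on itself is by translation. So $L_{\om_b \mu}(P')$ is the $\mu$-twisted crossed product of $L^\infty(V) \rtimes V = B(L^2(V))$ by $Q$. This action of $Q$ is implemented by its Koopman representation on $L^2(V)$, so that $L_{\om_b \mu}(P') \cong B(L^2(V)) \ovt L_\mu(Q)$. By Lemma \ref{lem.tower}(ii),
$$L_{\Om \om_b \mu}(G) \cong \B \ovt L_\mu(Q) \; .$$

Since $\md_V \cdot \md_{\Vhat} = 1$, the modular function of $G$ is the pullback of $\Delta_Q$. The continuous core of $L(G) = L^\infty(V) \rtimes (N \rtimes P)$ is therefore $L^\infty(V \times \R) \rtimes (N \rtimes P)$. Here $N \rtimes P$ acts through $Q$, by $g(w,r) = (gw, r + \log \Delta_Q(g))$, and the dual action is the translation in $r$. Denoting the Koopman representation by $\kappa$, we realize the core inside
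$$B(L^2(V \times \R)) \ovt L(N \rtimes P)$$
as the algebra generated by $L^\infty(V \times \R) \ot 1$ and the unitaries $\kappa(g) \ot \lambda(g)$. A central element commutes with $1 \ot L(N)$. By Lemma \ref{lem.tower}(i), it has the form $x \ot 1$. Then $x$ commutes with $L^\infty(V \times \R)$ and with $\kappa(Q)$. So the center of the core is $L^\infty(V \times \R)^Q$, and $L(G)$ has the stated flow of weights.

Finally, let $N_0$ and $\Om_0$ be given by Lemma \ref{lem.tower} for the trivial group. Then $L(N_0)$ is a II$_\infty$ factor and $L_{\Om_0}(N_0) \cong \B$. So $\cG = G \times N_0$ and $\om = \Om \om_b \Om_0$ have all the required properties.
\end{proof}

Every ergodic flow is known to be a Mackey range over a hyperfinite equivalence relation; see e.g.\ \cite{BG91}. We need a nonergodic version in which the relation comes from a linear action.

\begin{lemma}\label{lem.base}
For every flow $\theta$, there exist
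\begin{enumerate}
\item an $\F_2$-algebra $J$ that is the union of finite nilpotent subalgebras $0 = J_0 \subset J_1 \subset \cdots$, with algebra homomorphisms $J \to J_n$ that are the identity on $J_n$,
\item an action of the group $\Gamma = 1 + J$ by automorphisms of a tdlc abelian group $Z$ with $2Z = 0$,
\item a $1$-cocycle $c : \Gamma \times Z \to \R$ with Mackey range $\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta$ act on $(Y,m)$ and write $\cA = L^\infty(Y)^\theta = L^\infty(W)$. Let $\cR_0$ be the tail equivalence relation on $X = \F_2^\N$, with its Haar measure. We first realize $\theta$ as a Mackey range over the relation $\mathrm{id}_W \times \cR_0$ on $W \times X$.

Let $\Sigma$ be the group of upper triangular matrices in $\mathrm{SL}_2(\Q)$. It acts ergodically on $\R^2$, since its closure has a conull orbit. Put $\rho(s,\cdot) = d(m \circ \theta_s)/dm$. The amenable group $\Q \times \Z \times \Sigma$ acts on $Y \times \R^2 \times \R/\Z$ by
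$$(s,n,g)(y,w,u) = \bigl(\theta_s y \, , \, \rho(s,y)^{-1/2} g w \, , \, u + \sqrt{2} s + \sqrt{3} n \bigr) \; .$$
This action is essentially free and preserves the product measure. Consider the cocycle $(s,n,g) \mapsto -s$. Because $\Z \times \Sigma$ is ergodic on $\R^2 \times \R/\Z$ and $\Q$ is dense in $\R$, the invariant functions for the skew product are the functions $f(\theta_r y)$ with $f \in L^\infty(Y)$. So the Mackey range is $\theta$.

Let $\cS$ be the restriction of the orbit equivalence relation to $Y \times [0,1]^2 \times \R/\Z$. This set meets almost every orbit, so the Mackey range is unchanged and the $\cS$-invariant functions form the algebra $\cA$. The relation $\cS$ preserves a probability measure, has infinite classes, and is hyperfinite by \cite{CFW81}. By Dye's theorem \cite{Dye59}, such a relation is determined up to isomorphism by its algebra of invariant functions. So $\cS \cong \mathrm{id}_W \times \cR_0$, and we obtain a cocycle $c_0$ on $\mathrm{id}_W \times \cR_0$ with Mackey range $\theta$.

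Next, write $\cA \cong \ell^\infty(C) \oplus L^\infty(\F_2^B)$, where $C$ is an initial segment of $\N = \{1,2,\ldots\}$, possibly empty or infinite, and $B$ is either empty or a copy of $\N$. Let $S$ be another copy of $\N$. Partially order $\Pi = B \sqcup C \sqcup S$ by giving $C$ and $S$ their usual order and putting all elements of $B$ below all elements of $C$, with no further relations. Let $J$ be the span of the matrix units $e_{ij}$ with $i < j$ in $\Pi$. Let $\Pi_n$ consist of the elements of $B$, $C$ and $S$ with label at most $n$, and let $J_n \subset J$ consist of the matrices supported on $\Pi_n \times \Pi_n$. If $i < j < l$ and $i,l \in \Pi_n$, then $j \in \Pi_n$. So deleting the entries outside $\Pi_n \times \Pi_n$ is a homomorphism $J \to J_n$.

The group $\Gamma = 1 + J$ acts by matrix multiplication on $Z = Z' \times X$, where $Z' = \F_2^B \times \F_2^{(C)}$ and $X = \F_2^S$. This action is the product of actions $\Gamma' \actson Z'$ and $\Gamma_S \actson X$. If $x \in X$ has infinitely many nonzero coordinates, its $\Gamma_S$-orbit is its tail class. For $j \in C$, the set of $z \in Z'$ whose last nonzero $C$-coordinate is $j$ is $\Gamma'$-invariant. The action on this set is ergodic, since every finite change of the coordinates below $j$ can be made. On the remaining set $\F_2^B \times \{0\}$, the action is trivial. So $L^\infty(Z')^{\Gamma'} \cong \cA$, which gives an invariant factor map $\psi : Z' \to W$. The cocycle
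$$c((\gamma',\gamma),(z,x)) = c_0\bigl((\psi(z),\gamma x),(\psi(z),x)\bigr)$$
has Mackey range $\theta$, as one sees by taking first the $\Gamma'$-invariants and then the $\Gamma_S$-invariants.
\end{proof}

The following lemma is the main step. It replaces the measurable cocycle $c$ by the modular function of a group whose twisted algebra is $\B$.

\begin{lemma}\label{lem.encode}
For every flow $\theta$, there exist a tdlc abelian group $V$ with $2V = 0$, an action of a countable group $\Lambda$ by automorphisms of $V$, and a homomorphism $\delta : \Lambda \to \Q_{>0}$ such that:
\begin{enumerate}
\item The Mackey range of $\log \delta$ for $\Lambda \actson V$ is $\theta$.
\item There is a homomorphism $s$ from $\Q_{>0}$ to the center of $\Lambda$ with $\delta \circ s = \mathrm{id}$.
\item There are an amenable tdlc group $E$, a continuous surjective homomorphism $\phi : E \to \Lambda$ and a sign cocycle $\nu$ on $E$ with $\Delta_E = \delta \circ \phi$ and $L_\nu(E) \cong \B$.
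\end{enumerate}
\end{lemma}
\begin{proof}
Take $J$, $\Gamma$, $Z$ and $c$ as in Lemma \ref{lem.base}. The finite groups $\Gamma_n = 1 + J_n$ exhaust $\Gamma$ and come with retractions $\Gamma \to \Gamma_n$.

\smallskip\noindent
{\bf Step 1: a normal form for $c$.} Put $F_n(z) = -|\Gamma_n|^{-1} \sum_{\sigma \in \Gamma_n} c(\sigma,z)$. Then $c(\gamma,z) = F_n(\gamma z) - F_n(z)$ for $\gamma \in \Gamma_n$. So $g_n = F_{n+1} - F_n$ is $\Gamma_n$-invariant and $c(\gamma,z) = \sum_{n \geq 0} (g_n(\gamma z) - g_n(z))$. For each $\gamma$, this is a finite sum.

Fix a probability measure $m$ on $Z$ equivalent to the Haar measure. The characters of $Z$ are the functions $1 - 2\ell$, where $\ell : Z \to \F_2$ is a continuous homomorphism, viewed as a $\{0,1\}$-valued real function. They span a dense subspace of $L^2(Z,m)$. So $g_n$ is a limit in measure of functions $\kappa + \sum_\ell s_\ell \, \ell$ with finitely many real coefficients. Averaging over $\Gamma_n$, we may assume that $s_{\ell \circ \sigma} = s_\ell$ for all $\sigma \in \Gamma_n$. After a small perturbation, we may also assume that $s_\ell \in \log \Q_{>0}$. We then write $s_\ell$ as a sum of numbers $\pm \log p$ with $p$ prime, in the same way along each $\Gamma_n$-orbit.

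We thus find constants $\kappa_n$, finite $\Gamma_n$-sets $I_n$ and functions $f_n = \sum_{i \in I_n} r_i \ell_i$, where $r_i = \pm \log p_i$ with $p_i$ prime, such that
\begin{equation}\label{eq.equivariant}
r_{\gamma i} = r_i \quad\text{and}\quad \ell_{\gamma i}(\gamma z) = \ell_i(z) \quad\text{for all $\gamma \in \Gamma_n$, $i \in I_n$, $z \in Z$,}
\end{equation}
and such that $|g_n - \kappa_n - f_n| \leq 2^{-n}$ outside a set of measure $2^{-n}$. Then $\sum_n (g_n - \kappa_n - f_n)$ converges a.e. Subtracting its coboundary from $c$, we may assume that
\begin{equation}\label{eq.normal}
c(\gamma,z) = \sum_{n \geq 0} \bigl(f_n(\gamma z) - f_n(z)\bigr) \; .
\end{equation}

\smallskip\noindent
{\bf Step 2: construction of $V$, $\Lambda$ and $\delta$.} Let $I$ be the disjoint union of the sets $I_n$ and the set of primes. For a prime $p \in I$, put $\ell_p = 0$ and $r_p = -\log p$. Let $\Gamma$ act trivially on the primes, and on $I_n$ through the retraction $\Gamma \to \Gamma_n$. All orbits are finite and $i \mapsto r_i$ is invariant. By \eqref{eq.equivariant}, each $\gamma \in \Gamma$ satisfies $\ell_{\gamma i} \circ \gamma = \ell_i$ for all but finitely many $i \in I$.

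Choose powers $q_i$ of $2$, constant on $\Gamma$-orbits, with $\sum_{i \in I} q_i^{-1} < \infty$. Viewing $\F_2 \subset k_{q_i}$, define
$$V = \Bigl\{(z,x) \in Z \times \prod_{i \in I} k_{q_i} \Bigm| x_i \in \ell_i(z) + \fp_{q_i} \;\text{for all but finitely many $i$} \Bigr\} \; .$$
The coordinates $y_i = x_i - \ell_i(z)$ identify the group $V$ with $Z \times \prod'_i (k_{q_i},\fp_{q_i})$. This defines its topology.

Put $D_i = \F_{q_i}(t)^\times$, which is a countable dense subgroup of $k_{q_i}^\times$. Put $D = \bigoplus_i D_i$ and $\Lambda = D \rtimes \Gamma$, where $\Gamma$ permutes the summands. Let $\Lambda$ act on $V$ by
$$d(z,x) = (z,(d_i x_i)_i) \quad\text{and}\quad \gamma(z,x) = (\gamma z, (x_{\gamma^{-1} i})_i) \; .$$
In the coordinates $(z,y)$, these maps are given by the same formulas, up to adding a continuous homomorphism of $z$ to finitely many $y_i$. So they are continuous automorphisms of $V$. Define the homomorphism $\delta$ by
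$$\log \delta(d\gamma) = - \sum_{i \in I} r_i \, v(d_i) \; .$$
Sending a prime $p$ to $t \in D_p$ defines the homomorphism $s$ required in (ii).

\smallskip\noindent
{\bf Step 3: the Mackey range.} By the Borel--Cantelli lemma, a.e.\ point of $V$ satisfies $v(y_i) = 1$ for all but finitely many $i$. For such $i$, we have $v(x_i) = 1 - \ell_i(z)$. Also, all $x_i$ are nonzero a.e. Therefore
$$h(z,x) = \sum_{i \in I} r_i \bigl(1 - \ell_i(z) - v(x_i)\bigr)$$
is a.e.\ a finite sum. For $d \in D$, we have $h(d(z,x)) - h(z,x) = \log \delta(d)$. For $\gamma \in \Gamma$, the sum $\sum_{i \in I_n} r_i v(x_i)$ is unchanged when $\gamma$ permutes the coordinates. So \eqref{eq.normal} gives $h(\gamma(z,x)) - h(z,x) = -c(\gamma,z)$. Altogether,
$$\log \delta(d\gamma) = c(\gamma,z) + h(d\gamma(z,x)) - h(z,x) \; .$$
Thus $\log \delta$ is cohomologous to the pullback of $c$.

Let $F \in L^\infty(V \times \R)$ be invariant for the skew product defined by this pullback. The group $D_i$ only moves the coordinate $x_i$ and acts ergodically on $k_{q_i}$. So $F$ does not depend on $x_i$. Hence $F$ is invariant under translation by $\bigoplus_i k_{q_i}$, which is dense in $\prod'_i (k_{q_i},\fp_{q_i})$. It follows that $F \in L^\infty(Z \times \R)^\Gamma$. Conversely, all such functions are invariant. This proves (i).

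\smallskip\noindent
{\bf Step 4: construction of $E$.} For each $i$, the group $\delta(D_i)$ consists of the powers of one prime $p_i$. Take $\tau_i \in D_i$ with $\delta(\tau_i) = p_i$ and enumerate $D_i = \{e_1,e_2,\ldots\}$. Using the elements $\tau_i^{m}$ and $\tau_i^{m} e_n$, with $m$ large depending on $n$, we find a generating sequence $(d_{i,n})_{n \geq 1}$ of $D_i$ such that
$$q_{i,n} := \delta(d_{i,n}) \geq 2^n q_i \; .$$
We make the same choices along each $\Gamma$-orbit. The $q_{i,n}$ are prime powers and $\sum_{i,n} q_{i,n}^{-1} < \infty$. So the ring $R_0 = \prod'_{i,n} (k_{q_{i,n}},\cO_{q_{i,n}})$ has a conull unit group. The group $\Gamma$ acts on $R_0$ by permuting the indices $i$.

Put $T = R_0^\times \rtimes \Gamma$. Since $\Gamma$ is locally finite, $T$ is amenable and unimodular. Put $R = R_0 \times J$, with $J$ discrete, and define
$$(a,\gamma)(x,u) = (a \, \gamma(x), \gamma u) \quad\text{and}\quad b(a,\gamma) = (0,\gamma - 1) \; ,$$
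where $\gamma u$ is the product in $\F_2 1 + J$. Then $b$ is a $1$-cocycle with $2b = 0$. For the affine action, $(a,\gamma) * (1,0) = (a,\gamma - 1)$, so that $R_0^\times \times J$ is a free conull orbit. By Lemma \ref{lem.affine}, the amenable tdlc group $E = \Rhat \rtimes T$ carries a sign cocycle $\nu$ with $L_\nu(E) \cong \B$. Finally,
$$\phi(\xi,a,\gamma) = \Bigl(\prod_{i,n} d_{i,n}^{-v(a_{i,n})}\Bigr) \gamma$$
is a continuous homomorphism of $E$ onto $\Lambda$, and
$$\Delta_E(\xi,a,\gamma) = \md_R(a,\gamma) = \prod_{i,n} q_{i,n}^{-v(a_{i,n})} = \delta(\phi(\xi,a,\gamma)) \; . \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}]
Apply Lemma \ref{lem.encode} to $\theta$ and put $Q = E \times H$. Since $H$ has a compact open subgroup, $\Delta_H$ takes rational values and has an open kernel. So
$$\Phi : Q \to \Lambda : \Phi(g,h) = \phi(g) \, s(\Delta_H(h))$$
is a continuous surjective homomorphism with $\delta \circ \Phi = \Delta_Q$. Let $Q$ act on $V$ through $\Phi$. Then $\log \Delta_Q$ has Mackey range $\theta$, while $L_{\nu\mu}(Q) \cong \B \ovt L_\mu(H)$. We conclude by Lemma \ref{lem.switch}, applied to the cocycle $\nu\mu$, with $\cG_0 = \cG_1 \rtimes E$.
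\end{proof}

\section{Proof of Theorem \ref{thm.A}}

Injective factors of type II$_\infty$ or III are classified by their flow of weights \cite{Con76,Kri76,Haa87}. The same then holds for properly infinite injective von Neumann algebras without type~I summand. Indeed, the ergodic decomposition of the flow of weights consists of the flows of the factors in the central decomposition \cite{HS90}, and direct integrals with a.e.\ isomorphic fibers are isomorphic \cite[Section IV.8]{Tak79}.

\begin{proof}[Proof of Theorem \ref{thm.A}]
Let $M$ be properly infinite and injective, without type~I summand, and let $H$ be an amenable tdlc group. Apply Theorem \ref{thm.B} to $H$, the trivial cocycle and the flow of weights of $M$. The resulting group $\cG$ is amenable, so $L(\cG)$ is injective. By the classification, we have an amenable tdlc group $\cG$ and a sign cocycle $\om$ with
\begin{equation}\label{eq.pair}
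L(\cG) \cong M \quad\text{and}\quad L_\om(\cG) \cong \B \ovt L(H) \; .
\end{equation}
It thus suffices to prove the last statement of the theorem: every properly infinite injective $M_1$ is of the form $L(H)$ with $H$ amenable and tdlc. We use that a sign cocycle $\om$ on a tdlc group $G$ defines a tdlc central extension $G_\om$ of $G$ by $\{\pm 1\}$, with
\begin{equation}\label{eq.sum}
L(G_\om) \cong L(G) \oplus L_\om(G) \; .
\end{equation}

First assume that $M_1$ is of type I, so that $M_1 = \cA \ovt \B$ with $\cA$ abelian. Put $H_0 = \Q_2 \rtimes \Q_2^\times$, for which $L(H_0) \cong \B$. If $\cA$ is diffuse, take $H = \Z \times H_0$. If $\cA$ is atomic, take $H = K \times H_0$, where $K$ is a finite cyclic group or $\F_2^\N$, chosen such that $L(K) \cong \cA$. In the remaining case, $\cA \cong L^\infty([0,1]) \oplus L(K)$ for such a $K$. Let $\om$ be the Heisenberg cocycle on $W = \F_2^{(\N)} \times \F_2^\N$. By \eqref{eq.sum}, $L(W_\om) \cong L^\infty([0,1]) \oplus \B$, and we take $H = W_\om \times K \times H_0$.

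If $M_1$ has no type~I summand, \eqref{eq.pair} applies directly. Otherwise, we are left with $M_1 = M \oplus M'$, where $M$ has no type~I summand and $M'$ is of type I. Write $M' = L(H)$ as above and take $\cG$ and $\om$ as in \eqref{eq.pair}. By \eqref{eq.sum}, $L(\cG_\om) \cong M_1$.
\end{proof}

\section{Proof of Proposition \ref{prop.C}}

\begin{proof}[Proof of (i)]
By Fell absorption, $\lambda(g) \mapsto \lambda_\om(g) \ot \lambda_{\overline{\om}}(g)$ extends to a normal unital $*$-homomorphism $L(\cG) \to L_\om(\cG) \ovt L_{\overline{\om}}(\cG)$. If $L_\om(\cG)$ is not properly infinite, it has a normal tracial state. So does its complex conjugate $L_{\overline{\om}}(\cG)$. The product state restricts to a normal tracial state on $L(\cG)$, which is thus not properly infinite.

Now assume that $L(\cG)$ is a finite factor with trace $\tau$, and put $\varphi(g) = \tau(\lambda(g))$. The same construction with $\om = 1$ and the uniqueness of the trace give $\varphi^2 = \varphi$. Since $\tau$ is faithful, $\varphi(g) = 1$ only for $g = e$. As $\varphi$ is continuous, $\cG$ is discrete.
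\end{proof}

\begin{proof}[Proof of (ii)]
We construct two affine actions of solvable tdlc groups whose linear parts have a free conull orbit. The first crossed product will have a diffuse center and the second will be a type III factor. By Lemma \ref{lem.affine}, the direct product of the two associated groups then has the required properties.

The first action is a variant of the construction in \cite{Vae24}. Put $R = \prod'_{n \geq 1} (k_{3^n},\cO_{3^n})$ and let $R \rtimes R^\times$ act on $R^2$ by
$$(u,a) * (x,y) = (ax + u \, , \, a^2 y + 2aux + u^2) \; .$$
The linear part sends $(1,0)$ to $(a,2au)$, so it has the free conull orbit $R^\times \times R$. The affine action multiplies $w = y - x^2$ by $a^2$. The quadratic characters of the leading coefficients of the $w_n$, $n \geq 1$, are therefore invariant functions. They generate a diffuse subalgebra of the center of the crossed product.

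For the second action, fix $n \geq 1$ and put $q = 2^n$ and $I_n = \F_q^\times \times \{1,\ldots,q\}$. Let $\overline{a} \in \F_q^\times$ denote the leading coefficient of $a \in k_q^\times$. The unimodular group $T_n = (k_q^\times)^{I_n} \rtimes k_q^\times$ acts linearly on $R_n = k_q \times k_q^{I_n}$ by
$$(d,a)(z,x) = \bigl(az \, , \, (d_{\beta,j} \, x_{\beta \overline{a},j})_{(\beta,j) \in I_n}\bigr) \; .$$
The points with only nonzero coordinates form a free conull orbit. Define
$$L_n = \{(z,x) \mid z \in \cO_q \;\text{and}\; x_{\beta,j} \in \beta z + \fp_q \;\text{for all $\beta,j$}\} \; , \quad K_n = (1 + \fp_q)^{I_n} \rtimes \cO_q^\times \; ,$$
and $e_n = (0,(1,\ldots,1))$. The group $K_n$ preserves $L_n$ and $e_n + L_n$. The points of $L_n$ with $z \in \cO_q^\times$ form a single $K_n$-orbit, of relative measure $1 - 2^{-n}$. By the Borel--Cantelli lemma, the linear action of $T = \prod'_n (T_n,K_n)$ on $R = \prod'_n (R_n,L_n)$ has a free conull orbit.

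Define $b : T \to R$ by $b(g) = (g_n e_n - e_n)_n$. The corresponding affine action is isomorphic to the coordinatewise action of $T$ on $Y = \prod'_n (R_n,e_n + L_n)$. This action is essentially free, and it is ergodic by the zero-one law. So the crossed product is a factor whose flow of weights is the Mackey range of $\log \md_R$.

Suppose that this factor is semifinite. Then $\log \md_R$ is the coboundary of a measurable function $F : Y \to \R$. On $T_n$, it is also the coboundary of $\xi_n(z,x) = \log(|z| \prod_i |x_i|) \in (\log 2)\Z$. So $F - \xi_n$ does not depend on the $n$-th coordinate. Equip $\prod_n (e_n + L_n)$ with its product probability measure. If the $n$-th coordinate is replaced by an independent copy, the resulting change in any fixed measurable function tends to $0$ in probability as $n \to \infty$. For $F$, this change is the difference of two independent copies of $\xi_n$.

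On $e_n + L_n$, conditionally on a value $z \in \cO_q^\times$, exactly $q$ of the coordinates $x_{\beta,j}$ lie in $\fp_q$, namely those with $\beta \overline{z} = 1$. They are independent and uniformly distributed, and the other coordinates are units. So the probability that $\xi_n = -q \log q$ differs from $(1 - 1/q)^q$ by at most $1/q$, and tends to $1/e$. Two independent copies of $\xi_n$ thus differ by at least $\log 2$ with a probability that does not tend to $0$. This contradiction shows that the factor is of type III.
\end{proof}

\end{document}
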